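\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\eps}{\varepsilon}

\title{Exact Schrieffer-Wolff Transformation on a Quantum Computer\\ with Optimal Query Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Schrieffer-Wolff transformation (SWT) is the standard route from a Hamiltonian $H_0+V$ to its low energy effective theory. Existing quantum algorithms for it stop at second order, are variational, or use nested phase estimation. In this paper we determine its query complexity. Let $H_0$ have a gap $\Delta$, and let $H_0$ and $V$ be block-encoded with normalizations $\alpha\ge3\Delta$ and $\beta\le\Delta/4$. We implement the exact SWT with error $\eps\le\beta/8\Delta$ using $O(\frac{\alpha}{\Delta}\log\frac{\beta}{\Delta\eps})$ queries to $H_0$ and $O(\log\frac1\eps/\log\frac\Delta\beta)$ queries to $V$. Each count is optimal even when the other oracle is free. We also block-encode the all-order effective interaction at its natural scale $\beta^2/\Delta$. As a consequence, evolution for a long time $t$ at constant error needs $\Theta(\beta^2t/\Delta)$ queries to a block off-diagonal $V$. Finally we treat the single impurity Anderson model (SIAM) with a narrow band. A circuit of size nearly linear in the bath maps it to the Kondo model, with error bounds independent of the bath size.
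\end{abstract}

\section{Introduction}

Much of our understanding of strongly correlated matter rests on effective models that keep only the low energy degrees of freedom. Schrieffer and Wolff obtained the Kondo model from the Anderson model in this way, by a unitary transformation that removes charge fluctuations~\cite{SW}. The same idea now serves throughout condensed matter physics, quantum optics and Hamiltonian complexity. Bravyi, DiVincenzo and Loss gave a rigorous account of it as the direct rotation between the perturbed and unperturbed low energy subspaces~\cite{BDL}.

The number of terms in the effective Hamiltonian grows rapidly with the order, which makes SWT a natural task for a quantum computer. Ul Haq, Iqbal, Ilahi, Ahmad and Nazama formulated second order SWT in terms of qubit operators and applied it to SIAM~\cite{source}. Zhang, Yang, Xu and Li gave a circuit for the exact transformation~\cite{Zhang}. Neither work determines how much the transformation must cost.

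Here we answer this question in the block-encoding model, up to constant factors. Theorem~\ref{thm:main} gives circuits for the exact unitary, its generator and the effective interaction. It also shows that SWT speeds up time evolution, because an off-diagonal perturbation need only be queried at the rate of the second order processes it induces. Theorem~\ref{thm:lower} gives matching lower bounds for the unitary and for time evolution at constant error. Theorem~\ref{thm:siam} extends the algorithm to SIAM, whose charge sectors overlap in energy once the bath is large. All results are analytical.

The paper is arranged as follows. Section~2 recalls the exact SWT. Section~3 reviews earlier methods and develops a way of writing the transformation as the inverse of one well-conditioned matrix. Section~4 gives the quantum algorithm, and Section~5 proves its optimality on a two-level model. Section~6 treats SIAM and Section~7 concludes. The inversion circuit is built in Appendix~A.

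\section{Schrieffer-Wolff Transformation}

We begin by fixing the setting and collecting the identities that the algorithm uses. Let $H=H_0+V$ act on a finite dimensional space. The position of the gap is assumed known, and we shift it to zero:
\begin{equation}\label{promise}
\operatorname{spec}H_0\cap(-\Delta/2,\Delta/2)=\emptyset,\qquad \|V\|\le\beta\le\Delta/4 .
\end{equation}
No assumption is made on the dimensions or bandwidths of the two sectors. Put $R_0=\sgn H_0$, $R=\sgn H$ and $E=R-R_0$. The low energy projector of $H_0$ is $P_0=(1-R_0)/2$. The block diagonal and block off-diagonal parts of $V$ are $V_d=(V+R_0VR_0)/2$ and $V_o=V-V_d$.

Suppose that $X$ is Hermitian with no spectrum in $(-g,g)$, and that $X'$ is any operator with $\|X'\|\le g/2$. The principal value integral $\sgn X=\frac1\pi\int(X-iy)^{-1}dy$ and the resolvent identity give
\begin{equation}\label{lip}
\|\sgn(X+X')-\sgn X\|\le\frac1\pi\int_{-\infty}^{\infty}\frac{2\|X'\|\,dy}{g^2+y^2}=\frac{2\|X'\|}{g}.
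\end{equation}
Thus $\|R_0R-1\|=\|E\|\le4\beta/\Delta\le1$, and the eigenphases of $R_0R$ lie in $[-\pi/3,\pi/3]$. The exact SWT is the principal square root~\cite{BDL}
\begin{equation}
U=e^S=(R_0R)^{1/2}.
\end{equation}
From $R_0UR_0=RUR=U^\dagger$ we get $URU^\dagger=R_0$. Hence
\begin{equation}
H'=UHU^\dagger=H_0+V_d+W
\end{equation}
commutes with $R_0$. This equation defines the effective interaction $W$, and $H_{\rm eff}=P_0H'P_0$. The last identity below is a form of the formula $W=\tanh(\mathrm{ad}_S/2)V_o$ of~\cite{BDL}.

\begin{lemma}\label{lem:id}
The operator $C=(U-1)(U+1)^{-1}$ has norm at most $\tan(\pi/12)<0.27$, and
\begin{gather}
U=R_0\sgn(R_0+R),\qquad U-1=(1+U)^{-1}R_0E,\qquad C=(1+U)^{-2}R_0E,\label{id1}\\
S=2\sum_{k\ge0}\frac{C^{2k+1}}{2k+1},\qquad W=\sum_{k\ge0}C^k[C,V_o]C^k.\label{id2}
\end{gather}
\end{lemma}

\begin{proof}
We have $(R_0+R)^2=(U+U^\dagger)^2$, so $|R_0+R|=U+U^\dagger\ge\sqrt3$. Also $R_0(R_0+R)=U(U+U^\dagger)$ and $U^2-1=R_0E$. This gives Eq.~\eqref{id1}. The norm bound and the series for $S$ follow from $C=\tanh(S/2)$.

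Put $H_d=H_0+V_d$. Then $H'U=U(H_d+V_o)$, and $H'=R_0H'R_0$ gives $UH'=(H_d-V_o)U$. Adding these yields $UW+WU=[U,V_o]$. Insert $U=(1+C)(1-C)^{-1}$ and multiply by $1-C$ on the left and on the right. The result is $W-CWC=[C,V_o]$, which iterates to Eq.~\eqref{id2}.
\end{proof}

To lowest order $C=S/2$, and one recovers the familiar $W=\frac12[S,V_o]$. The next section shows how to keep all orders together.

\section{Systematic Method for the Exact Schrieffer-Wolff Transformation}

We first describe the input and review what is known. The Hamiltonian is supplied by unitaries $O_0,O_1$ with $a$ ancilla qubits such that
\begin{equation}
\langle0|O_0|0\rangle=X_0=H_0/\alpha,\qquad\langle0|O_1|0\rangle=X_1=V/\beta,\qquad\kappa=\alpha/\Delta\ge1 .
\end{equation}
Such unitaries are called block-encodings~\cite{GSLW}. A query is one call, possibly controlled, to either of them or its inverse. We take $O_j$ Hermitian, which costs one more ancilla and a factor of two in queries. A circuit \emph{encodes $Y$ with error $\eta$} if a known $O(1)$ multiple of its ancilla-zero block is within $\eta$ of $Y$. It \emph{implements a unitary $Y$ with error $\eps$} if it maps every normalized $|0\rangle|\psi\rangle$ to within $\eps$ of $|0\rangle Y|\psi\rangle$. All implied constants are absolute.

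The procedure of~\cite{source} finds the first order generator by Pauli algebra, using the commutator ansatz of~\cite{Haq}. It comes with no error or cost bound. The fault-tolerant algorithm of~\cite{Zhang} builds $R_0$ and $R$ by phase estimation and takes the square root by a second phase estimation. That paper also gives a variational method. Replacing both phase estimations by singular value transformation~\cite{GSLW,LinTong} gives a stronger benchmark. It uses $O(\log(1/\eps)/\log(\Delta/\beta))$ reflections of cost $O(\kappa\log(1/\eps))$ each, that is,
\begin{equation}\label{bench}
O\big(\kappa\log^2(1/\eps)/\log(\Delta/\beta)\big)\quad\text{queries to each oracle.}
\end{equation}
Related algorithms compute low order energy shifts~\cite{Mitarai}, the energy dependent Feshbach Hamiltonian~\cite{Li}, and invariant subspaces and solutions of Riccati equations~\cite{WangLiu,Riccati,DalzellSu}.

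The closest techniques come from transducers, which compose subroutines without logarithmic losses and can call different oracles at different rates~\cite{BJY}. Chen, Gao, Wang and Zhou turned a transducer for time evolution into a circuit with optimal precision dependence~\cite{CGWZ}. An et al.\ gave a general high order conversion with weighted oracle costs~\cite{An}, and transducers also yield optimal linear system solvers~\cite{GJL}. Our Appendix~A belongs to this family. What it adds is a coupling to $O_1$ with a polynomial frequency response, which makes the number of calls to $O_1$ fall as $1/\log(\Delta/\beta)$. We know of no earlier tight bounds for SWT.

To avoid the product of costs in Eq.~\eqref{bench}, we merge the nested functions of Lemma~\ref{lem:id} into one matrix inverse. Linearizing rational expressions by Schur complements is classical~\cite{HMS}. Our task is to keep the inverse bounded.

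A \emph{pencil} of size $d$ is an operator
\begin{equation}
M=A\otimes1+B_0\otimes X_0+B_1\otimes X_1,
\end{equation}
where $A,B_0,B_1$ are known $d\times d$ matrices, independent of the oracles. Its \emph{weights} are $\|B_0\|$ and $\|B_1\|$. The norm of $A$ is unrestricted. A rectangular array $Y$ of operators is \emph{$(k_0,k_1)$-linearizable} if $Y=LM^{-1}L'$, where $L,L'$ are known matrices, $M$ has weights $O(k_0),O(k_1)$, and $\|L\|,\|L'\|,\|M^{-1}\|=O(1)$.

\begin{lemma}\label{lem:closure}
(i) The $(k_0,k_1)$-linearizable arrays include the known matrices of norm $O(1)$. They are closed under adjoints, under sums and products of two arrays, and under $Y\mapsto1_n\otimes Y$ for any $n$.

(ii) Let $Y$ be $(k_0,k_1)$-linearizable, let $\tau\ge1$, and let $M'$ be a pencil with weights $O(\tau k_0),O(\tau k_1)$. If $\Sigma=M'+\tau Y$ satisfies $\|\Sigma^{-1}\|=O(1)$, then $\Sigma^{-1}$ is $(\tau k_0,\tau k_1)$-linearizable.
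\end{lemma}

\begin{proof}
Known matrices use $M=1$, adjoints use $M^\dagger$, and sums and copies use direct sums of pencils. Products and part (ii) follow from
\begin{align*}
\begin{pmatrix}M_1&-L_1'L_2\\0&M_2\end{pmatrix}^{-1}&=\begin{pmatrix}M_1^{-1}&M_1^{-1}L_1'L_2M_2^{-1}\\0&M_2^{-1}\end{pmatrix},\\
\begin{pmatrix}M'&\tau L\\\tau L'&-\tau M\end{pmatrix}^{-1}&=\begin{pmatrix}\Sigma^{-1}&\Sigma^{-1}LM^{-1}\\M^{-1}L'\Sigma^{-1}&M^{-1}L'\Sigma^{-1}LM^{-1}-M^{-1}/\tau\end{pmatrix},
\end{align*}
because every block on the right is bounded.
\end{proof}

For the sign function we use the trapezoidal rule on a logarithmic grid, as in~\cite{WangLiu}. Take nodes $y=\pm e^{jh}$ with $|j|\le j_*$, put $w_y=h|y|/\pi$, and define
\begin{equation}
r(x)=\sum_y\frac{w_y}{x-iy}=\sgn(x)\,\frac h\pi\sum_{|j|\le j_*}\operatorname{sech}(\ln|x|-jh).
\end{equation}
Poisson summation gives
\[
\frac h\pi\sum_{j\in\mathbb Z}\operatorname{sech}(u-jh)=\sum_{n\in\mathbb Z}\operatorname{sech}(\pi^2n/h)\,e^{2\pi inu/h}=1+O(e^{-\pi^2/h})\qquad(h\le1).
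\]
For $1\le|x|\le5\kappa$ the omitted terms add up to $O(\kappa e^{-j_*h})$. So $O(\log^2(\kappa/\eta_0))$ nodes give $|r(x)-\sgn x|\le\eta_0\le1/2$ on this set.

Let $X$ be Hermitian with spectrum in the same set. Put $\mathcal D=\bigoplus_y(X-iy)$, and let $\chi$ be the column with entries $\sqrt{w_y}$. Then
\begin{equation}\label{border}
\begin{pmatrix}1&-\chi^\dagger&0\\0&\mathcal D&-\chi\\0&0&1\end{pmatrix}^{-1}
=\begin{pmatrix}1&\chi^\dagger\mathcal D^{-1}&r(X)\\0&\mathcal D^{-1}&\mathcal D^{-1}\chi\\0&0&1\end{pmatrix}.
\end{equation}
Although $\|\chi\|$ is large, the right side is bounded. Indeed $\|\mathcal D^{-1}\|\le1$ and
\[
\|\mathcal D^{-1}\chi\|^2=\|\chi^\dagger\mathcal D^{-1}\|^2=\Big\|\sum_y\frac{w_y}{X^2+y^2}\Big\|=\|r(X)X^{-1}\|\le2 .
\]

\begin{lemma}\label{lem:sign}
Let $X$ be $4H_0/\Delta$, or $4H/\Delta$, or a Hermitian $(\kappa,\beta/\Delta)$-linearizable operator with spectrum in $1\le|x|\le5\kappa$. Then $r(X)$, $\chi^\dagger\mathcal D^{-1}$ and $\mathcal D^{-1}\chi$ are $(\kappa,\beta/\Delta)$-linearizable.
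\end{lemma}

\begin{proof}
In the first two cases the spectrum lies in the required set by Eq.~\eqref{promise}, and the matrix inverted in Eq.~\eqref{border} is a pencil with weights at most $4\kappa$ and $4\beta/\Delta$. In the third case it is a known matrix plus a linearizable array, so Lemma~\ref{lem:closure}(ii) applies with $\tau=1$.
\end{proof}

It remains to invert such pencils on a quantum computer.

\section{Quantum Algorithm for SWT}

We now assemble the algorithm. Its main subroutine is the following lemma, proved in Appendix~A.

\begin{lemma}\label{lem:solver}
Let $Y$ be $(k_0,k_1)$-linearizable by matrices of size at most $d$, with $k_0\ge\max(1,k_1)$ and $k_1>0$. For $0<\eta\le1/2$, one can encode $Y$ with error $\eta$ using
\[
O\big(k_0\log(1/\eta)\big)\ \text{queries to }O_0,\qquad O\Big(\frac{\log(1/\eta)}{\log(1+1/k_1)}\Big)\ \text{queries to }O_1 .
\]
There are $O(a)+\mathrm{poly}(d,\log(k_0/\eta))$ further gates per query to $O_0$.
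\end{lemma}

Given a relative accuracy $\eta$, the algorithm has the following steps. Steps 2 to 4 are classical and involve only the small coefficient matrices.

\medskip
1. Map $H_0$ and $V$ to qubits and build $O_0$ and $O_1$.

2. Choose $r$ with $\eta_0=c\eta\beta/\Delta$, where $c$ is a small constant. Use Lemmas~\ref{lem:closure} and~\ref{lem:sign} to linearize
\begin{gather*}
\tilde R_0=r(4H_0/\Delta),\qquad\tilde R=r(4H/\Delta),\qquad\tilde E=\tilde R-\tilde R_0,\\
\tilde U=\tilde R_0\,r(\tilde R_0+\tilde R),\qquad\tilde C=(1+\tilde U)^{-2}\tilde R_0\tilde E .
\end{gather*}

3. Extract the small parameter by the resolvent identity
\begin{equation}\label{pull}
\tilde E=-\frac{4\beta}\Delta\,(\chi^\dagger\mathcal D^{-1})(1\otimes X_1)(\mathcal D_0^{-1}\chi).
\end{equation}
Here $\mathcal D$ and $\mathcal D_0$ belong to $4H/\Delta$ and $4H_0/\Delta$. Also put $\tilde V_o=\frac\beta2(X_1-\tilde R_0X_1\tilde R_0)$.

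4. Insert these operators into the formulas of Lemma~\ref{lem:id} for $U-1$, $S$ and $W$, keeping $n=O(\log(1/\eta_0))$ powers of $\tilde C$. Write the approximations of $\frac\Delta\beta(U-1)$ and $\frac\Delta\beta S$ in the form $Y_1(1\otimes X_1)Y_2$. Write that of $\frac\Delta{\beta^2}W$ as a sum of four terms $Y_1(1\otimes X_1)Y_2(1\otimes X_1)Y_3$.

5. Encode each $Y_i$ by Lemma~\ref{lem:solver}, and each $1\otimes X_1$ by one call to $O_1$. Multiply and add these block-encodings in the usual way~\cite{GSLW}.

6. To apply $U$ itself, encode $1+(U-1)$ and use oblivious amplitude amplification.

\begin{theorem}\label{thm:main}
Assume Eq.~\eqref{promise}.

(a) For $0<\eps\le\beta/8\Delta$, the exact SWT can be implemented with error $\eps$ using
\begin{equation}\label{cost}
q_0=O\Big(\frac\alpha\Delta\log\frac\beta{\Delta\eps}\Big),\qquad q_1=O\Big(\frac{\log(1/\eps)}{\log(\Delta/\beta)}\Big)
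\end{equation}
queries to $O_0$ and $O_1$. There are $O(a)+\mathrm{polylog}(\alpha/\beta\eps)$ further gates per query to $O_0$.

(b) For $0<\eta\le1/2$, the operators $\frac\Delta\beta S$ and $\frac\Delta{\beta^2}W$ can be encoded with error $\eta$ using $O(\kappa\log(1/\eta))$ queries to $O_0$ and $O(1+\log(1/\eta)/\log(\Delta/\beta))$ queries to $O_1$. The gate overhead is as in (a), with $\eta$ in place of $\eps$.

(c) If $V_d=0$, then for $t>0$ and $0<\eps\le1/3$ the evolution $e^{-iHt}$ can be implemented with error $\eps$ using $O((\alpha t+\kappa)\log(1/\eps))$ queries to $O_0$ and $O((1+\beta^2t/\Delta)\log(1/\eps))$ queries to $O_1$.
\end{theorem}

\begin{proof}
We start with (b). The operator $\tilde R_0+\tilde R$ is Hermitian and within $2\eta_0$ of $R_0+R$, whose spectrum lies in $\sqrt3\le|x|\le2$. So Lemma~\ref{lem:sign} applies to it, and Eq.~\eqref{lip} gives $\|\tilde U-U\|=O(\eta_0)$. Since $\|(1+U)^{-1}\|\le1$, the inverse $(1+\tilde U)^{-1}$ is bounded and $\|\tilde C-C\|=O(\eta_0)$. In particular $\|\tilde C\|\le1/3$. All operators of step 2 are therefore $(\kappa,\beta/\Delta)$-linearizable.

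Let $J$ be the lower shift matrix of size $n$. The column $(1,\tilde C,\dots,\tilde C^{n-1})^T$ is the first block column of $(1-J\otimes\tilde C)^{-1}$, which has norm at most $3/2$. So this column is linearizable by Lemma~\ref{lem:closure}, and likewise the corresponding row. The truncated $W$ is the product of the row, $1\otimes[\tilde C,\tilde V_o]$ and the column. The truncated $S$ is the product of $\tilde C$, the row and a known vector of bounded norm.

Substituting Eq.~\eqref{pull} into the one explicit factor $\tilde C$, or into $(1+\tilde U)^{-1}\tilde R_0\tilde E$, gives the forms of step 4. The rules of Section~3 have been used a fixed number of times. Hence every $Y_i$ is $(\kappa,\beta/\Delta)$-linearizable, with size $\mathrm{polylog}(\kappa/\eta_0)$. The series converge geometrically, so the errors are $O(\eta_0)$ for $U-1$ and $S$, and $O(\beta\eta_0)$ for $W$. After rescaling, each is $O(c\eta)$. Lemma~\ref{lem:solver} now gives (b), and the same statement for $\frac\Delta\beta(U-1)$.

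For (a), take $\eta$ to be a small constant times $\eps\Delta/\beta$. Adding the identity gives an encoding of $U$ with error $\eps'=\eta\beta/\Delta$. Reduce its amplitude to $\sin(\pi/2l)$ for a fixed odd integer $l$. Amplitude amplification with $l$ calls maps each singular value $s$ of the block to $\sin(l\arcsin s)$ and preserves the singular vectors~\cite{GSLW}. This function has a maximum at $s=\sin(\pi/2l)$, so the new singular values are $1-O(\eps'^2)$. The new block is within $O(\eps')$ of $U$, and the amplitude outside it is also $O(\eps')$. The counts in (b) become Eq.~\eqref{cost}.

For (c), put $\tau=\max(1,\beta^2t/\Delta)$. The operator $X_1$ is a corner of $\left(\begin{smallmatrix}1&-X_1\\0&1\end{smallmatrix}\right)^{-1}$, so the whole approximation of $\frac\Delta{\beta^2}W$ in step 4 is $(\kappa,1)$-linearizable. Take its Hermitian part, with $\eta_0$ small enough, and multiply by $\beta^2t/(\Delta\tau)\le1$. This gives a Hermitian $(\kappa,1)$-linearizable $Y$ for which $\Theta=tH_0+\tau Y$ is as close to $tH'$ as we wish.

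Now let $J$ be the lower shift on a basis $e_0,\dots,e_n$, with a new value of $n$. Define
\[
\mathcal M=n(1-J)\otimes1+\tfrac i2(1+J)\otimes\Theta,\qquad
\mathcal M^{-1}=\sum_{k=0}^nJ^k\otimes\Big(\frac{n-i\Theta/2}{n+i\Theta/2}\Big)^k\frac1{n+i\Theta/2}.
\]
Every block of $\mathcal M^{-1}$ has norm at most $1/n$. Hence $\mathcal M^{-1}$, $\sqrt n\,\mathcal M^{-1}e_0$ and $\sqrt n\,e_n^\dagger\mathcal M^{-1}$ have norm at most $2$. Moreover the contraction $n\,e_n^\dagger\mathcal M^{-1}e_0$ tends to $e^{-i\Theta}$ as $n\to\infty$, uniformly for bounded $\Theta$.

Border $\mathcal M$ by $\sqrt n\,e_n^\dagger$ and $\sqrt n\,e_0$ as in Eq.~\eqref{border}. Since $\tau\kappa\le\alpha t+\kappa$, Lemma~\ref{lem:closure}(ii) shows that $n\,e_n^\dagger\mathcal M^{-1}e_0$ is $(\alpha t+\kappa,\tau)$-linearizable, uniformly in $n$. Lemma~\ref{lem:solver} and amplitude amplification then implement $e^{-iH't}$ at the stated cost. Finally $e^{-iHt}=U^\dagger e^{-iH't}U$. Two uses of (a), with error $\min(\eps/3,\beta/8\Delta)$, stay within that cost.
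\end{proof}

Compared with Eq.~\eqref{bench}, part (a) saves a factor $\kappa\log(1/\eps)$ in queries to $V$ and a factor $\log(1/\eps)/\log(\Delta/\beta)$ in queries to $H_0$. For part (c), simulation in the interaction picture uses of order $\beta t$ queries to $V$ at constant error~\cite{LowWiebe,CGWZ}, so the saving at long times is a factor $\Delta/\beta$. Part (c) concerns queries only, since its pencil is no longer of polylogarithmic size. We next ask whether any algorithm can do better.

\section{Analytical Calculations to Test Optimality of the Algorithm}

A two-level model is enough to answer this question. Take
\begin{equation}\label{two}
H_0=x-\frac\Delta2\sigma^z,\qquad V=u\,\sigma^x,\qquad|u|\le\beta .
\end{equation}
For $x=0$ one finds $U=e^{-i\theta\sigma^y/2}$ with $\tan\theta=2u/\Delta$. The state $U|0\rangle$ then has $\langle\sigma^z\rangle=\cos\theta$ and $\langle\sigma^x\rangle=\sin\theta$. At $u=\beta$ we have $\sin\theta\ge4\beta/(\sqrt5\Delta)$. For $|x|\ge\Delta$, Eq.~\eqref{promise} holds again, with both levels on the same side of the gap, and $U=1$.

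\begin{theorem}\label{thm:lower}
Fix $\alpha\ge3\Delta$ and $0<\beta\le\Delta/4$. Suppose that a circuit implements $U$ with error $\eps\le\beta/8\Delta$ for all oracles obeying Eq.~\eqref{promise}. Then
\[
q_0=\Omega\Big(\frac\alpha\Delta\log\frac\beta{\Delta\eps}\Big),\qquad q_1=\Omega\Big(\frac{\log(1/\eps)}{\log(\Delta/\beta)}\Big).
\]
A circuit that implements $e^{-iHt}$ with error $1/3$ for all such oracles with $V_d=0$ has $q_1\ge\beta^2t/(4\pi\Delta)-1/2$. Each bound holds however often the other oracle is called.
\end{theorem}

\begin{proof}
We use the polynomial method~\cite{Beals}. On an ancilla qubit, the reflection $\cos\phi\,\sigma^z+\sin\phi\,\sigma^x$ block-encodes the number $\cos\phi$. We build one oracle from it and keep the other fixed. After $q$ calls to the former, every expectation value is a real trigonometric polynomial in $\phi$ of degree at most $2q$. For a Pauli observable it is within $2\eps$ of the ideal value whenever Eq.~\eqref{promise} holds.

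\emph{Queries to $H_0$.} Set $u=\beta$ and $x=(\alpha-\Delta/2)\cos\phi$. A linear combination of the ancilla reflection and $-\sigma^z$ block-encodes $H_0$ with normalization $\alpha$. Run the circuit on $|0\rangle$, measure $\sigma^x$, and average the expectation over the angles $\pm\phi$ and $\pi\pm\phi$. The average is $f(\cos^2\phi)$ for a polynomial $f$ of degree at most $q_0$.

Put $\delta=\Delta/(\alpha-\Delta/2)\le2/5$. Then $|f|\le2\eps$ on $[\delta^2,1]$, while $f(0)\ge4\beta/(\sqrt5\Delta)-2\eps\ge\beta/\Delta$. The extremal growth of the Chebyshev polynomials gives
\[
\frac\beta\Delta\le2\eps\,T_{q_0}\Big(\frac{1+\delta^2}{1-\delta^2}\Big)\le2\eps\Big(\frac{1+\delta}{1-\delta}\Big)^{q_0},
\]
which is the first bound. Knowing the rank of $P_0$ would not help, since using $H_0\oplus(-H_0)$ makes it equal to two in all these instances.

\emph{Queries to $V$.} Set $x=0$ and $u=\beta\cos\phi$. The ideal $\langle\sigma^x\rangle$ varies by more than $4\eps$, so $q_1\ge1$. Define $\rho\le1/16$ by $\sqrt\rho/(1-\rho)=\beta/\Delta$. Then
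\[
\cos\theta=(1-\rho)(1+\rho e^{2i\phi})^{-1/2}(1+\rho e^{-2i\phi})^{-1/2}.
\]
Let $c_k=4^{-k}\binom{2k}k\ge2^{-k}$. For $n\ge1$, the coefficient of $e^{2in\phi}$ has modulus
\[
(1-\rho)\sum_{k\ge0}c_kc_{k+n}\rho^{2k+n}\ge(1-\rho)(\rho/2)^n\ge(\beta/2\Delta)^{2n}.
\]
For $n=q_1+1$ this coefficient vanishes in the measured $\langle\sigma^z\rangle$. Hence $(\beta/2\Delta)^{2q_1+2}\le2\eps$. Together with $q_1\ge1$, this is the second bound.

\emph{Time evolution.} In the last family, start with $\langle\sigma^y\rangle=1$. At time $t$ the ideal value is $\langle\sigma^y\rangle=\cos(t\sqrt{\Delta^2+4\beta^2\cos^2\phi})$. As $\phi$ runs over $[0,\pi/2]$, the argument covers an interval of length at least $\beta^2t/\Delta$. The measured value therefore changes sign at least $\beta^2t/(\pi\Delta)-2$ times. A nonzero trigonometric polynomial of degree $2q_1$ has at most $4q_1$ zeros per period, which gives the third bound.
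\end{proof}

One circuit thus attains both lower bounds for SWT. We now turn to the model for which the transformation was invented.

\section{Quantum Algorithm for Anderson Impurity Model}

Consider SIAM with $N$ bath levels, $H=G+K+V$, where
\begin{equation}
G=\epsilon_d(n_{d\uparrow}+n_{d\downarrow})+U_dn_{d\uparrow}n_{d\downarrow},\quad
K=\sum_{k\sigma}\epsilon_kn_{k\sigma},\quad
V=\sum_{k\sigma}v_k(d_\sigma^\dagger c_{k\sigma}+c_{k\sigma}^\dagger d_\sigma).
\end{equation}
Assume that $|\epsilon_k|\le D$ and that the energies are $b$-bit fixed point numbers. Put $v^2=\sum_kv_k^2$, and let $\Delta_c=\min(-\epsilon_d,\epsilon_d+U_d)>0$ be the charge gap. From now on $H_0=G+K$, and $P_0$ projects onto single occupancy of the impurity. The Kondo interaction of~\cite{SW} is
\begin{gather}
H_K=\sum_{kk'}\Big[2(g^+_{kk'}+g^-_{kk'})\,\mathbf S_d\cdot\mathbf s_{kk'}+\frac{g^-_{kk'}-g^+_{kk'}}2\sum_\sigma c_{k\sigma}^\dagger c_{k'\sigma}\Big]-\sum_kg^-_{kk},\label{kondo}\\
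g^+_{kk'}=\frac{v_kv_{k'}}2\Big[\frac1{\epsilon_d+U_d-\epsilon_k}+\frac1{\epsilon_d+U_d-\epsilon_{k'}}\Big],\qquad
g^-_{kk'}=\frac{v_kv_{k'}}2\Big[\frac1{\epsilon_k-\epsilon_d}+\frac1{\epsilon_{k'}-\epsilon_d}\Big].\nonumber
\end{gather}
Here $\mathbf S_d=\frac12d^\dagger\boldsymbol\sigma d$ and $\mathbf s_{kk'}=\frac12c_k^\dagger\boldsymbol\sigma c_{k'}$.

The spectrum of $K$ can have width of order $ND$. For a large bath the charge sectors therefore overlap, and neither Theorem~\ref{thm:main} nor the algorithm of~\cite{Zhang} applies directly. We restore the gap inside windows of bath energy and then join the windows coherently.

\begin{theorem}\label{thm:siam}
Let $\lambda=32v/\Delta_c\le1/2$, and let $p$ be an integer with $3\le p\le\Delta_c/8D$. There are a unitary $\hat U$ and a Hermitian $\hat W$ commuting with $P_0$ such that, uniformly in $N$,
\begin{equation}\label{siam}
\|\hat UH\hat U^\dagger-H_0-\hat W\|=O(p\,v\lambda^p),\qquad\|P_0(\hat W-H_K)P_0\|=O(v^4/\Delta_c^3).
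\end{equation}
A circuit implements $\hat U$ with error $O(p\lambda^{p+1})$. It makes $O(p)$ calls to a block-encoding of $V$, and has $N\,(U_d/\Delta_c)\,\mathrm{poly}(p,b,\log N,\log(U_d/v))$ gates in total.
\end{theorem}

\begin{proof}
\emph{Windows.} Shift $G$ so that it equals $-\Delta_c/2$ on the range of $P_0$. It is then at least $\Delta_c/2$ on the complement, and $\|G\|\le U_d$. Put $w=\Delta_c/4$. Let $\Pi_j$ project onto bin $j$, defined by $K\in[(j-\frac12)w,(j+\frac12)w)$. Let $K_j$ be $K-jw$ with its eigenvalues clipped to $[-w,w]$.

With $f_\sigma=\sum_kv_kc_{k\sigma}/v$ we have $V=v\sum_\sigma(d_\sigma^\dagger f_\sigma+f_\sigma^\dagger d_\sigma)$, so $\|V\|\le2v$. Thus $G+K_j$ and $V$ obey Eq.~\eqref{promise} with $\Delta=\Delta_c/2$ and $\beta=2v$, and $\lambda=8\beta/\Delta$. For every $j$ the low energy projector is $P_0$, and $V_d=0$.

Replace $V$ by $\zeta V$, with complex $|\zeta|\le1/\lambda$. Eq.~\eqref{lip} gives $\|E\|\le1/2$. So the binomial series $U_j(\zeta)=(1+R_0E)^{1/2}$ is analytic, and $\|U_j(\zeta)-1\|\le1-2^{-1/2}<1/3$. Then $\|C\|\le1/5$, and Eq.~\eqref{id2} defines an analytic $W_j(\zeta)$ of norm at most $\beta/\lambda$. Cauchy's estimate bounds the Taylor coefficients:
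\begin{equation}\label{cauchy}
\|U_{j,n}\|\le\lambda^n/3,\qquad\|W_{j,n}\|\le\beta\lambda^{n-1}\qquad(n\ge1).
\end{equation}

\emph{Joining the windows.} In the occupation basis, a matrix element of $U_{j,n}$ or $W_{j,n}$ is a sum over paths of $n$ applications of $V$. Apart from the matrix elements of $V$, the weight of a path depends only on the sectors it visits and on the differences of its unperturbed energies. For $E$ this holds because the weight is a divided difference of the locally constant function $\sgn$. It carries over to $U_j$ and $W_j$, which are power series in $E$, $R_0$ and $V$.

Each application of $V$ changes $K$ by at most $D$, and $pD\le w/2$. A path of at most $p$ steps that starts or ends in bin $j$ therefore stays in $|K-jw|\le w$. No clipping occurs there, so its energy differences are those of $H_0$. For $n\le p$, define $U_n$ and $W_n$ by the same path sums with the energies of $H_0$. On the range of $\Pi_j$, any product of these operators, their adjoints and $V$ of total order at most $p$ agrees with the corresponding product for window $j$. The same holds for commutators with $H_0$, with $G+K_j$ in its place.

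Now expand $U_j^\dagger U_j=1$ and $U_j(G+K_j+\zeta V)=(G+K_j+W_j)U_j$ in real $\zeta$, multiply by $\Pi_j$ on the right, and sum over $j$. For $1\le n\le p$ we obtain
\begin{equation}\label{orders}
\sum_{k=0}^nU_k^\dagger U_{n-k}=0,\qquad[U_n,H_0]+U_{n-1}V=\sum_{k=1}^nW_kU_{n-k}.
\end{equation}
In the same way $W_n$ is Hermitian and commutes with $P_0$. Both $U_n$ and $W_n$ are block tridiagonal in the bins. Hence Eq.~\eqref{cauchy} gives $\|U_n\|\le\lambda^n$ and $\|W_n\|\le3\beta\lambda^{n-1}$.

Put $\Omega=\sum_{n=0}^pU_n$, $\hat W=\sum_{n=1}^pW_n$ and $\Xi=\Omega H-(H_0+\hat W)\Omega$. By Eq.~\eqref{orders},
\[
\|\Omega^\dagger\Omega-1\|\le2p\lambda^{p+1}\le\tfrac12,\qquad
\|\Xi\|=\Big\|U_pV-\sum_{k,l\le p<k+l}W_kU_l\Big\|=O(p\beta\lambda^p).
\]
Define the unitary $\hat U=\Omega(\Omega^\dagger\Omega)^{-1/2}$. Then
\[
\hat UH-(H_0+\hat W)\hat U=\Omega\,[(\Omega^\dagger\Omega)^{-1/2},H]+\Xi\,(\Omega^\dagger\Omega)^{-1/2}.
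\]
Since $[\Omega^\dagger\Omega,H]=\Omega^\dagger\Xi-\Xi^\dagger\Omega$, the binomial series bounds the right side by $O(\|\Xi\|)$. This proves the first bound in Eq.~\eqref{siam}. The extensive norm $\|H\|$ never enters.

\emph{The Kondo term.} A path of odd length changes the sector, so $W_n=0$ for odd $n$. Hence $\|\hat W-W_2\|=O(\beta\lambda^3)=O(v^4/\Delta_c^3)$. Also $[U_1,H_0]=-V$ and $W_2=\frac12[U_1,V]$. In terms of the eigenvalues $e_i$ of $H_0$, this reads
\[
\langle f|W_2|i\rangle=\frac12\sum_lV_{fl}V_{li}\Big(\frac1{e_i-e_l}+\frac1{e_f-e_l}\Big).
\]
The intermediate impurity is doubly occupied or empty. So on the range of $P_0$,
\[
W_2=-\sum_{kk'\sigma\sigma'}\Big(g^+_{kk'}\,c_{k\sigma}^\dagger d_\sigma d_{\sigma'}^\dagger c_{k'\sigma'}+g^-_{kk'}\,d_{\sigma'}^\dagger c_{k'\sigma'}c_{k\sigma}^\dagger d_\sigma\Big).
\]
On this range $\sum_{\sigma\sigma'}c_{k\sigma}^\dagger c_{k'\sigma'}d_{\sigma'}^\dagger d_\sigma=2\,\mathbf S_d\cdot\mathbf s_{kk'}+\frac12\sum_\sigma c_{k\sigma}^\dagger c_{k'\sigma}$. Reordering the operators gives Eq.~\eqref{kondo}.

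\emph{The circuit.} Use the Jordan-Wigner mapping. The operator $V$ is $v/2$ times a sum of four Hermitian Majorana bilinears. Each is a Pauli string conjugated by $O(N)$ Givens rotations, which gives $O_1$ with $\beta=2v$. The operator $G+K_j$ is diagonal. Reversible arithmetic block-encodes it, controlled on $j$, with $\alpha=O(U_d)$ and $N\,\mathrm{poly}(b,\log N)$ gates. Now proceed as follows.

1. Compute the bin index $j$ into a register.

2. Controlled on $j$, apply the circuit of Theorem~\ref{thm:main}(a) for $G+K_j+V$ with $\eps=\lambda^{p+1}/8$. Call its ancilla-zero block $\tilde U_j$.

3. Subtract the new bin index from the register, and undo the preparation of the uniform superposition of the values $-2,-1,0,1$.

The ancilla-zero block of these steps is $\frac12\sum_j\sum_{l=-1}^2\Pi_{j+l}\tilde U_j\Pi_j$. Replacing $\tilde U_j$ by $\sum_{n\le p}U_{j,n}$ turns it into $\Omega/2$ exactly. There are only four block diagonals, so by Eq.~\eqref{cauchy} the replacement costs $O(\lambda^{p+1})$. The block is thus $\hat U/2+O(p\lambda^{p+1})$, and one round of amplitude amplification finishes the circuit. By Eq.~\eqref{cost}, $q_1=O(p)$ and $q_0=O((U_d/\Delta_c)\,p\log(1/\lambda))$, which gives the gate count.
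\end{proof}

The analytic generator obtained in~\cite{source} is quadratic in the fermions, so its commutator with $V$ cannot contain the exchange term of Eq.~\eqref{kondo}. Theorem~\ref{thm:siam} includes this term and controls the corrections. With $p=\lfloor\Delta_c/8D\rfloor$, the remaining coupling between the sectors is exponentially small in $\Delta_c/D$. High order expansions for Anderson models were studied in~\cite{Chan}. The closest rigorous bounds we know are the prethermal bounds of~\cite{ADHH}, which use local norms on a lattice. Eq.~\eqref{siam} holds in operator norm and needs no locality of the bath.

\section{Conclusion and Discussion}

We have determined the query complexity of the exact Schrieffer-Wolff transformation in the gap, both normalizations and the error. One circuit is optimal for both oracles, and its gate overhead per query is polylogarithmic apart from the ancilla controls. The same construction encodes the effective interaction to all orders at the scale $\beta^2/\Delta$, and this scale governs how often an off-diagonal perturbation must be queried in time evolution. For SIAM it yields the Kondo model with errors that do not grow with the bath.

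The circuits are intended for fault-tolerant machines. We have not optimized their constants or run them. Theorem~\ref{thm:main} needs a perturbation that is small in operator norm, and Theorem~\ref{thm:siam} needs a band that is narrow compared with the charge gap. Optimal algorithms for extensive perturbations, such as the hopping in the Hubbard model, and for impurities in a wide band remain open.

\begin{thebibliography}{99}
\bibitem{SW} J. R. Schrieffer and P. A. Wolff, Relation between the Anderson and Kondo Hamiltonians, Phys. Rev. 149, 491 (1966).
\bibitem{BDL} S. Bravyi, D. P. DiVincenzo and D. Loss, Schrieffer-Wolff transformation for quantum many-body systems, Ann. Phys. 326, 2793 (2011).
\bibitem{source} R. Ul Haq, B. Iqbal, M. Ilahi, B. Ahmad and Nazama, Schrieffer-Wolff transformation on IBM quantum computer, arXiv:2208.04746.
\bibitem{Zhang} Z. Zhang, Y. Yang, X. Xu and Y. Li, Quantum algorithms for Schrieffer-Wolff transformation, arXiv:2201.13304.
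\bibitem{GSLW} A. Gily\'en, Y. Su, G. H. Low and N. Wiebe, Quantum singular value transformation and beyond, STOC 2019, arXiv:1806.01838.
\bibitem{Haq} R. Ul Haq and K. Singh, A systematic method for Schrieffer-Wolff transformation and its generalizations, arXiv:2004.06534.
\bibitem{LinTong} L. Lin and Y. Tong, Near-optimal ground state preparation, Quantum 4, 372 (2020).
\bibitem{Mitarai} K. Mitarai, K. Toyoizumi and W. Mizukami, Perturbation theory with quantum signal processing, arXiv:2210.00718.
\bibitem{Li} C.-T. Li, T. T. Ong, C.-Y. Lin, Y.-C. Chen, H. Lin and M.-H. Hsieh, Quantum algorithm for low-energy effective Hamiltonians and subspace eigenvalue problem, arXiv:2510.08088.
\bibitem{WangLiu} Y. Wang and J.-P. Liu, Sign embedding quantum algorithms for matrix equations and matrix functions, arXiv:2604.25333.
\bibitem{Riccati} J. Wang, Y. Wang, B. Li, J.-P. Liu and Z. Ji, Near-optimal quantum algorithm and complexity analysis for Riccati problems, arXiv:2609.37207.
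\bibitem{DalzellSu} A. M. Dalzell and Y. Su, Quantum oblique eigenprojection, arXiv:2609.40254.
\bibitem{BJY} A. Belovs, S. Jeffery and D. Yolcu, Taming quantum time complexity, Quantum 8, 1444 (2024).
\bibitem{CGWZ} B. Chen, M. Gao, X. Wang and S. Zhou, Time-dependent Hamiltonian simulation with optimal query complexity, arXiv:2608.06094.
\bibitem{An} D. An, D. Dong, C. Shao, Y. Zhang and C. Zhao, Transducer-based linear combination of unitaries: theory and applications, arXiv:2609.40073.
\bibitem{GJL} M. Gao, Z. Ji and C. Liu, Simultaneously query-optimal quantum linear-system algorithm, arXiv:2609.33686.
\bibitem{HMS} J. W. Helton, T. Mai and R. Speicher, Applications of realizations (aka linearizations) to free probability, J. Funct. Anal. 274, 1 (2018).
\bibitem{LowWiebe} G. H. Low and N. Wiebe, Hamiltonian simulation in the interaction picture, arXiv:1805.00675.
\bibitem{Beals} R. Beals, H. Buhrman, R. Cleve, M. Mosca and R. de Wolf, Quantum lower bounds by polynomials, J. ACM 48, 778 (2001).
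\bibitem{Chan} R. Chan and M. Gul\'acsi, The exact Schrieffer-Wolff transformation, Philos. Mag. 84, 1265 (2004).
\bibitem{ADHH} D. Abanin, W. De Roeck, W. W. Ho and F. Huveneers, A rigorous theory of many-body prethermalization for periodically driven and closed quantum systems, Commun. Math. Phys. 354, 809 (2017).
\end{thebibliography}

\appendix
\section{Circuit for the Inverse of a Pencil}

Here we prove Lemma~\ref{lem:solver}. The known matrices $L,L'$ can be encoded without queries, so it suffices to encode $M^{-1}$. Rescale $M$ by a constant so that $\|M^{-1}\|\le1/4$. Multiply $k_0,k_1$ by a common constant, at least one, so that they bound the weights. This changes $\log(1+1/k_1)$ by at most a constant factor. Let $\ell$ be an integer of order $\log(1/\eta)$, with a large enough constant.

The repeated use of one unitary in step 4 follows~\cite{BJY}. The averaging polynomial of step 5 has the form used in~\cite{CGWZ}.

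\medskip
\emph{1. The inverse as a reflection amplitude.} Let $T$ be the adjacency matrix of a path with $\ell$ sites, and let $\Gamma$ be the embedding of its first site. Put
\[
\mathbf M=\begin{pmatrix}0&M\\M^\dagger&0\end{pmatrix},\qquad\mathbf L=1_\ell\otimes\mathbf M+T\otimes1,\qquad Z_*=\Gamma\Gamma^\dagger+i\mathbf L .
\]
The eigenvalues of $\mathbf L$ have modulus at least $2$, so $\|Z_*^{-1}\|\le1$.

Consider an eigenvalue $x$ of $\mathbf M$, so that $|x|\ge4$. On its eigenspace $\Gamma^\dagger\mathbf L^{-1}\Gamma$ is the continued fraction $\gamma_\ell=1/(x-\gamma_{\ell-1})$, with $\gamma_0=0$. This recursion maps $[-\frac13,\frac13]$ to itself and contracts distances by a factor of at least $9$. Its fixed point obeys $\gamma+1/\gamma=x$. Therefore
\[
\Gamma^\dagger Z_*^{-1}\Gamma=\frac1{1+i/\gamma_\ell}=\frac{\gamma_\ell^2}{1+\gamma_\ell^2}-\frac{i\gamma_\ell}{1+\gamma_\ell^2},\qquad\frac{\gamma_\ell}{1+\gamma_\ell^2}=\frac1x+O(9^{-\ell}).
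\]
The function $\gamma_\ell$ is odd in $x$, and even functions of $\mathbf M$ are block diagonal. So the lower left block of $2\Gamma^\dagger Z_*^{-1}\Gamma-1$ is $-2iM^{-1}+O(9^{-\ell})$. It suffices to encode $2\Gamma^\dagger Z_*^{-1}\Gamma-1$.

\medskip
\emph{2. A transfer function.} Write $\mathbf L=A\otimes1+\sum_jB_j\otimes X_j$, now with Hermitian coefficients and $\|B_j\|\le k_j$. For an integer $m\ge1$, put $z_0=z$ and $z_1=z^m$, and define
\begin{equation}
Z(z)=\Gamma\Gamma^\dagger+iA+\sum_{j=0,1}\Big[(1-z_j^2)|B_j|+\frac i2(3z_j-z_j^3)\,B_j\otimes X_j\Big].\label{Z}
\end{equation}
Let $F(z)=2\Gamma^\dagger Z(z)^{-1}\Gamma-1$. Since $Z(1)=Z_*$, our target is $F(1)$.

Let $J$ be the nilpotent shift on $\mathbb C^4$ and let $u=(1,1,1,1)^T/2$, so that $u^\dagger J^ku=1-k/4$ for $0\le k\le4$. Let $s_j=\sgn B_j$, with value $1$ on the kernel. Define
\[
\Lambda_j=u\otimes|B_j|^{1/2}\otimes|0\rangle,\qquad Q_j=iJ\otimes s_j\otimes O_j .
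\]
Because $O_j^2=1$ and $J^4=0$, the square bracket in Eq.~\eqref{Z} equals
\[
\Lambda_j^\dagger(1+2z_jQ_j+2z_j^2Q_j^2+2z_j^3Q_j^3)\Lambda_j=\Lambda_j^\dagger\,\frac{1+z_jQ_j}{1-z_jQ_j}\,\Lambda_j .
\]
For $|z|<1$ the middle factor has positive definite Hermitian part, since $\|Q_j\|\le1$. Thus $Z(z)\xi=0$ forces $\Gamma^\dagger\xi=0$ and $\Lambda_j\xi=0$. Then $B_j\xi=0$ and $A\xi=0$, so $\mathbf L\xi=0$ and $\xi=0$. Hence $Z(z)$ is invertible in the open unit disc. For $\xi=Z(z)^{-1}\Gamma\psi$ we have
\[
\|F(z)\psi\|^2=\|\psi\|^2+4\|\Gamma^\dagger\xi\|^2-4\operatorname{Re}\langle\xi,Z(z)\xi\rangle\le\|\psi\|^2 .
\]
The function $F$ is rational. It therefore has no poles in the closed unit disc, and $\|F\|\le1$ there.

\medskip
\emph{3. Continuation past $z=1$.} Choose
\[
\delta=\frac13\ln\Big(1+\frac1{4k_0}\Big),\qquad m=\Big\lfloor\frac1{3\delta}\ln\Big(1+\frac1{4k_1}\Big)\Big\rfloor\ge1 .
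\]
With $s=|z_j-1|$,
\[
|1-z_j^2|+\big|1-\tfrac12(3z_j-z_j^3)\big|\le2s+s^2+\tfrac12s^2(3+s)\le(1+s)^3-1 .
\]
For $|z-1|\le\delta$ we have $1+|z-1|\le e^\delta$ and $1+|z^m-1|\le e^{m\delta}$. Hence
\[
\|Z(z)-Z_*\|\le k_0(e^{3\delta}-1)+k_1(e^{3m\delta}-1)\le\tfrac12 .
\]
So $F$ is analytic on this small disc, with $\|F\|\le5$. The polynomial form of Eq.~\eqref{Z} is essential here, because $z^m$ moves far from $1$ when $k_1$ is small.

\medskip
\emph{4. The circuit.} Stack $\Gamma^\dagger,\Lambda_0,\Lambda_1$ into a column $\Lambda$. Then $Z(0)=iA+\Lambda^\dagger\Lambda$, and so
\[
\mathcal S=2\Lambda Z(0)^{-1}\Lambda^\dagger-1
\]
is unitary. It contains no oracle. It acts on the direct sum of an external port and two internal ports, numbered $0$ and $1$.

Suppose that $\mathcal S(x,x_0,x_1)=(y,y_0,y_1)$ with $x_j=-z_jQ_jy_j$, and put $\xi=Z(0)^{-1}\Lambda^\dagger(x,x_0,x_1)$. Then $x+y=2\Gamma^\dagger\xi$ and $y_j=2(1-z_jQ_j)^{-1}\Lambda_j\xi$. Substituting into the definition of $\xi$ gives $Z(z)\xi=\Gamma x$. Therefore
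\begin{equation}\label{transfer}
y=F(z)x .
\end{equation}

Let $n_0=\lceil8/\delta\rceil$ and $n=\ell n_0$. The circuit acts on the direct sum of $2n$ copies of the external port, one copy of port $0$ and $m$ copies of port $1$. Initially each external copy holds $\psi/\sqrt{2n}$, and the other summands are empty. For $t=0,\dots,2n-1$ do the following.
\begin{itemize}
\item Apply $\mathcal S$ to external copy $t$, port $0$, and copy $t\bmod m$ of port $1$.
\item Apply $-Q_0$ to port $0$. This is one query to $O_0$.
\item If $t\equiv-1\pmod m$, apply $-Q_1$ to all copies of port $1$. This is one query to $O_1$.
\end{itemize}
The contraction $J$ is realized by a cyclic shift that increments a counter whenever it wraps around. The counter has more than $4n$ values and is one of the ancillas finally projected onto zero, as in~\cite{LowWiebe}.

A vector leaving port $0$ returns one step later, multiplied by $-Q_0$. A vector leaving port $1$ returns $m$ steps later, multiplied by $-Q_1$ exactly once. The generating functions in $t$ thus obey $x_j=-z_jQ_jy_j$. By Eq.~\eqref{transfer}, external copy $t$ ends up holding
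\[
\frac{(F(1)+h_t)\psi}{\sqrt{2n}},\qquad\text{where}\quad h(z)=\sum_{t\ge0}h_tz^t=\frac{F(z)-F(1)}{1-z}.
\]

\medskip
\emph{5. Averaging.} Put $\varphi_k(x)=(1+x+\dots+x^{k-1})/k$, and define $\omega_t$ by $\sum_t\omega_tx^t=\varphi_{n_0}(x)^\ell\varphi_n(x)$. This is a probability distribution on $0\le t<2n$ with $\omega_t\le1/n$. Hence $\nu=\sqrt{2n}\,\|\omega\|_2$ lies in $[1,\sqrt2]$. Projecting the external copies onto $\omega/\|\omega\|_2$ gives the block $(F(1)+\sum_t\omega_th_t)/\nu$.

By Cauchy's formula,
\[
\sum_t\omega_th_t=\frac1{2\pi i}\oint h(z)\,\varphi_{n_0}(1/z)^\ell\varphi_n(1/z)\,\frac{dz}z .
\]
Steps 2 and 3 allow us to integrate over the boundary of $\{|z|\le1\}\cup\{|z-1|\le\delta\}$. On this contour $1\le|z|\le2$ and $|z-1|\ge\delta$. It follows that $\|h(z)\|\le6/|z-1|$ and $|\varphi_k(1/z)|\le4/(k|z-1|)$. In particular $|\varphi_{n_0}(1/z)|\le1/2$. Thus
\[
\Big\|\sum_t\omega_th_t\Big\|\le\frac{24\cdot2^{-\ell}}{2\pi n}\oint\frac{|dz|}{|z-1|^2}=O\Big(\frac{2^{-\ell}}{n\delta}\Big)=O(2^{-\ell}).
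\]
Together with step 1, this encodes $M^{-1}$ with the required error.

The circuit makes $2n=O(k_0\ell)$ queries to $O_0$. The number of queries to $O_1$ is
\[
\lfloor2n/m\rfloor=O\big(\ell/(m\delta)\big)=O\big(\ell/\log(1+1/k_1)\big).
\]
The unitary $\mathcal S$ is a known matrix of size $O(\ell d)$ when the oracle ancillas are zero, and equals $-1$ otherwise. At most $2n$ copies of any port are used, so the copy index and the counter take $O(\log n)$ qubits. Preparing the initial and final superpositions takes $O(n)$ gates. Each step therefore costs $O(a)+\mathrm{poly}(d,\ell,\log k_0)$ gates, which completes the proof. \qed

\end{document}
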